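\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,tikz}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\ER}{\ensuremath{\exists\mathbb{R}}}
\newcommand{\conv}{\operatorname{conv}}
\newcommand{\bv}[1]{\mathbf{#1}}

\title{Nested Polytopes are \ER-Complete Already in Three Dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The nested polytope problem takes two rational convex polytopes $P\subseteq Q$ and a number $k$. It asks for a polytope $T$ with at most $k$ vertices and $P\subseteq T\subseteq Q$. The planar problem can be solved efficiently and never needs irrational coordinates. The problem is known to be NP-hard in dimension three, and \ER-complete when the dimension may grow with the input. We prove that it is \ER-complete in dimension three, where its solutions can have arbitrarily high algebraic degree. We also give an instance whose only solution is an irrational tetrahedron. It yields a $5\times5$ integer matrix with nonnegative rank four over $\R$ and five over $\Q$.

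The dimension, the number of vertices and the size of the matrix are all as small as possible.
\end{abstract}

\section{Introduction}

An instance of the \emph{nested polytope problem} consists of an inner polytope $P$, given by rational points, an outer polytope $Q\supseteq P$, given by rational halfspaces, and a number $k$. All polytopes are convex. A \emph{solution} is a polytope $T$ with at most $k$ vertices such that $P\subseteq T\subseteq Q$. The vertices of $T$ may have arbitrary real coordinates.

The problem goes back to Silio~\cite{Silio} and to a question of Klee~\cite{ORourke}. It models the simplification of a convex shape within a given tolerance, so the three-dimensional case is of particular interest. That case has been known to be NP-hard since the 1990s~\cite{DasJoseph,DasGoodrich}, but its exact complexity remained open. A first obstacle to membership in NP was found by Chistikov, Kiefer, Maru\v{s}i\'c, Shirmohammadi and Worrell~\cite{Restricted}. They gave an instance in $\R^3$ with $k=5$ whose solution involves $\sqrt2$. Shitov~\cite{ShitovUniv}, and later Dobbins, Holmsen and Miltzow~\cite{DHM}, proved that the general problem is \ER-complete and can encode any bounded system of polynomial equations. In both proofs the dimension grows with the size of the system.

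Our starting point is a result about a different problem. Meijer and Miltzow~\cite{MM} constructed an art gallery that two guards can cover only from irrational positions. They confine each guard to a segment and relate the positions by central projections through rational points. The resulting fractional linear conditions are tuned to leave a single irrational placement. We set up such projections on the surface of a three-dimensional polytope and close them into \emph{rings}. A ring can be tuned to leave only irrational positions. It can also be tuned to leave a whole interval of positions, and then it stores a real variable.

Two sets are \emph{rationally equivalent} if there is a homeomorphism between them that is given, in both directions, by rational functions over $\Q$. In our instances every solution has one vertex on each of $k$ fixed disjoint segments, so we can regard it as a point of $\R^{3k}$. Our results are the following.

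\begin{theorem}\label{thm:main}
The nested polytope problem in $\R^3$ is \ER-complete. Moreover, for every bounded subset of $\R^n$ defined by polynomial equations with integer coefficients, there is an instance in $\R^3$ whose set of solutions is rationally equivalent to it.
\end{theorem}

A \emph{nonnegative factorization} of inner dimension $k$ writes a matrix as a product of a nonnegative matrix with $k$ columns and a nonnegative matrix with $k$ rows. The smallest such $k$ is the \emph{nonnegative rank}. It can be taken over $\R$ or over $\Q$.

\begin{theorem}\label{thm:small}
There is an instance in $\R^3$ with $k=4$ whose only solution is a tetrahedron with irrational vertices. The associated matrix
\[
M=\begin{pmatrix}0&1&3&1&4\\1&0&1&3&8\\3&1&0&1&1\\1&3&1&0&2\\4&8&1&2&10\end{pmatrix}
\]
has nonnegative rank four over $\R$ and five over $\Q$.
\end{theorem}

\paragraph{Organization.}
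The rest of this introduction covers consequences (Section~\ref{sub:discussion}), earlier work (Section~\ref{sub:related}) and the class \ER{} (Section~\ref{sub:etr}). Section~\ref{sec:prep} develops the parts of the construction. Section~\ref{sec:complete} assembles them and proves Theorem~\ref{thm:main}. Section~\ref{sec:tetra} proves Theorem~\ref{thm:small} and can be read on its own. Section~\ref{sec:challenges} explains the obstacles that shaped the construction.

\subsection{Discussion}\label{sub:discussion}

\paragraph{Minimum dimension.}
An optimal nested polygon can be found with $O(n\log k)$ arithmetic operations~\cite{Aggarwal}, and a rational one always exists~\cite{Restricted}. One dimension higher, the problem is not in NP unless $\mathrm{NP}=\ER$. Hardness passes to every fixed dimension above three. Indeed, replace $P$ and $Q$ by pyramids with a common apex. The apex is a vertex of every solution, and the base must contain a solution of the old instance.

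\paragraph{Algebraic degree.}
Apply Theorem~\ref{thm:main} to $x^m=2$ with $m$ odd. We get an instance in $\R^3$ with a unique solution, and its coordinates generate the field $\Q(2^{1/m})$. So there is no bound on the algebraic degree needed in dimension three.

\paragraph{Counting facets.}
One may want few facets instead of few vertices. Our inner polytopes are full-dimensional, and in $\R^3$ polar polytopes can be computed in polynomial time. Polarity about an interior point of $P$ therefore shows that this version is \ER-hard as well.

\paragraph{Restricted nonnegative rank.}
A nonnegative factorization is \emph{restricted} if its left factor has the same column space as the matrix. Finding one of given inner dimension for a matrix of rank $d+1$ is polynomially equivalent to the nested polytope problem in $\R^d$~\cite{GG,Restricted}. For rank four this task was known to be NP-hard~\cite{GG}. By Theorem~\ref{thm:main}, it is \ER-complete.

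\paragraph{Smallest matrix.}
Cohen and Rothblum~\cite{CR} asked whether the nonnegative ranks of a rational matrix over $\R$ and $\Q$ agree. The counterexample of Chistikov et al.~\cite{Irrational} has size $6\times11$ and real nonnegative rank five. That of Shitov~\cite{ShitovField} has size $21\times21$. Kubjas, Robeva and Sturmfels~\cite[Corollary~4.6]{KRS} proved that the two ranks agree whenever the real one is at most three. Theorem~\ref{thm:small} settles the remaining value, four. The size of $M$ is optimal too: a matrix with at most four rows or columns has a trivial rational factorization of inner dimension at most four, so by~\cite{KRS} it is not a counterexample.

\paragraph{Borrowed ideas.}
Guard segments and projections between them come from the art gallery constructions~\cite{AAM17,AAM22,MM}. Dobbins, Holmsen and Miltzow~\cite{DHM} already force vertices onto segments and use inner points to impose relations between two or three of them. They make room for these gadgets by adding dimensions. Placing inner points close to the intended vertices is an idea from~\cite{Irrational}. Das and Goodrich~\cite{DasGoodrich} used Steinitz's theorem to prove NP-hardness. Removing crossings by addition follows~\cite{DKMR,LMM}, and working with tiny variables follows~\cite{AMS}. Our main new ingredient is the labelled ring, which lets all gadgets share one convex surface.

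\subsection{Nested Polytope Problem}\label{sub:related}

\paragraph{Algorithms.}
In fixed dimension, Mitchell and Suri~\cite{MS} obtained a logarithmic approximation through set cover. Clarkson~\cite{Clarkson} and Br\"onnimann and Goodrich~\cite{BG} improved the factor to be logarithmic in the optimum. These methods work with a finite set of candidates. Theorem~\ref{thm:main} explains why exact algorithms cannot do the same: a polynomial-time computable set of rational candidate vertices need not contain any optimal solution.

\paragraph{Matrices.}
Cohen and Rothblum~\cite{CR} reduced nonnegative rank to nested polytopes. Vavasis~\cite{Vavasis} proved that finding a nested simplex is NP-hard in unbounded dimension. For more on the question of rational solutions, see the report of Rote on joint work with Abrahamsen~\cite{Rote}.

\subsection{Existential Theory of the Reals}\label{sub:etr}

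A problem belongs to \ER{} if it reduces in polynomial time to deciding whether a Boolean combination of integer polynomial inequalities has a real solution. We have $\mathrm{NP}\subseteq\ER\subseteq\mathrm{PSPACE}$~\cite{Canny}, and a recent preprint places \ER{} in the counting hierarchy~\cite{Meiburg}. Many complete problems are collected in~\cite{Compendium}.

We reduce from \textsc{ETR-INV}. An instance $\Phi$ has variables ranging over $[1/2,2]$ and equations of the forms
\[
\xi+\xi'=\xi''\qquad\text{and}\qquad \xi\cdot\xi'=1,
\]
where variables may repeat. Deciding whether $\Phi$ has a solution is \ER-complete~\cite{AAM22}. Furthermore, every bounded set defined by integer polynomial equations is rationally equivalent to the solution set of some $\Phi$~\cite{DHM,Toolbox}.

\section{Preparation}\label{sec:prep}

We first turn $\Phi$ into a planar system of inequalities. We then draw this system on an auxiliary polytope, the \emph{scaffold}. The vertices of a solution will slide along edges of the scaffold, and inner points will control how they slide.

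\subsection{Basic Definitions}\label{sub:basic}

A vector $(y,w)\in\R^3\times\R$ with $w>0$ \emph{represents} the point $y/w$. A point lies in the convex hull of some points exactly if its vector is a nonnegative combination of theirs. We use the same letter for a vector and the point it represents.

For a number $t$, let
\[
\varphi_t(x)=\frac{x}{1-tx}.
\]
This function is strictly increasing on the interval around $0$ where $1-tx>0$. Note that $\varphi_0(x)=x$.

Several parameters will be chosen \emph{small enough}, always in the following sense. We have polynomially many conditions $R>0$. Each $R$ is a quotient of polynomials of bounded degree in a bounded number of variables, with rational coefficients of polynomial bit length. Each $R$ is defined and positive at the origin. A polynomial has the sign of its constant term $c_0\neq0$ on the box of radius $|c_0|/(2\sum_i|c_i|)$, where the sum runs over all its coefficients. So we can compute, in polynomial time, a rational radius within which all the conditions hold.

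We also need the algorithmic form of Steinitz's theorem~\cite{DasGoodrich,RRS}. Given a simple plane triangulation with at least four vertices, one can compute in polynomial time a polytope in $\R^3$ with rational vertices whose facets are the triangles of the triangulation.

\subsection{Planar Systems}

A \emph{system} has variables ranging over $(-1,1)$ and inequalities of the form
\begin{equation}\label{eq:ineq}
a_1\varphi_{t_1}(x_1)+a_2\varphi_{t_2}(x_2)+a_3\varphi_{t_3}(x_3)\ \ge\ b .
\end{equation}
Here $a_i\in\Q\setminus\{0\}$, $t_i\in\{-1,0,1\}$ and $b\in\Q$. The three variables need not be distinct. The \emph{incidence graph} has a node for each variable, a node for each inequality, and an edge for each term. The system is \emph{planar} if this multigraph is planar.

\begin{lemma}\label{lem:planar}
From $\Phi$ we can compute in polynomial time a planar system $\Psi_\eta$, together with a plane embedding, in which a parameter $\eta$ occurs only in the right-hand sides. For every rational $\eta\in(0,1/100]$:
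\begin{enumerate}
\item the solution sets of $\Phi$ and $\Psi_\eta$ are rationally equivalent;
\item all right-hand sides, and all values in every solution of $\Psi_\eta$, have absolute value at most $32\eta$.
\end{enumerate}
\end{lemma}

\begin{proof}
A relation with fewer than three terms can be padded by splitting a term into equal parts. We do this without further mention.

\emph{Scaling.} For each variable $\xi$ we take a variable $x$, meant to equal $\eta\xi$, with the \emph{range inequalities} $x\ge\eta/2$ and $-x\ge-2\eta$. The equation $\xi+\xi'=\xi''$ becomes $x+x'-x''=0$. For $\xi\xi'=1$ we take new variables $y_+,y_-,w_+,w_-$ and the equations
\[
x\pm x'-y_\pm=0,\qquad
\varphi_1(y_\pm)-\varphi_{-1}(y_\pm)-2\varphi_1(w_\pm)=0,\qquad
w_+-w_-=4\eta^2 .
\]
Since $\varphi_1(y)-\varphi_{-1}(y)=2y^2/(1-y^2)=2\varphi_1(y^2)$, the middle equations say $w_\pm=y_\pm^2$. The last equation then says $xx'=\eta^2$. So far, the solutions correspond to those of $\Phi$, and all their values have absolute value at most $4\eta$.

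\emph{Signals.} Replace every equation by two opposite inequalities. For each term $a\varphi_t(x)$ of these inequalities, introduce a variable $\sigma$, its \emph{signal}, with $a\varphi_t(x)-\sigma\ge0$. Use $\sigma$ in place of the term. Draw the incidence graph so that only the edges from a signal to the inequality using it have crossings. We can do this with polynomially many crossings, each between two edges. The range inequalities involve one variable each and are drawn next to it.

\emph{Crossings.} Suppose that the edges leaving signals $\sigma$ and $\tau$ cross. Introduce variables $\zeta,\sigma',\tau'$ with
\[
\sigma+\tau-\zeta\ge0,\qquad \zeta-\tau-\sigma'\ge0,\qquad \zeta-\sigma-\tau'\ge0 .
\]
Behind the crossing, the copies $\sigma'$ and $\tau'$ take over from $\sigma$ and $\tau$. Place $\zeta$ at the crossing and $\sigma,\tau,\sigma',\tau'$ on its four arms, which appear in this cyclic order. The three inequalities fit into the sectors between $\sigma$ and $\tau$, between $\tau$ and $\sigma'$, and between $\tau'$ and $\sigma$. Doing this at every crossing gives the planar system $\Psi_\eta$.

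\emph{Correctness.} The crossing inequalities imply $\sigma'\le\sigma$ and $\tau'\le\tau$. Thus every copy of a signal is at most the term it stands for. Consequently every solution of $\Psi_\eta$ satisfies both inequalities of each equation. Both are then tight, so every copy equals its term, and $\zeta=\sigma+\tau$ at every crossing. Conversely, these values extend any solution of the scaled equations to a solution of $\Psi_\eta$. This proves the first claim. Each term has absolute value at most $2\cdot2\cdot4\eta$, and so $|\zeta|\le32\eta$. This proves the second.
\end{proof}

\subsection{Rings and the Scaffold}

Consider a variable of $\Psi_\eta$ that occurs in $d\ge1$ terms. Its \emph{ring} is a triangulated annulus made of $2d+2$ \emph{blocks}, indexed cyclically; see Figure~\ref{fig:ring}. Block $j$ contributes a vertex $I_j$ to the inner cycle and vertices $A_j,B_j,C_j,D_j$, in this order, to the outer cycle. We join $I_j$ to $A_j,B_j,C_j,D_j$ and $A_{j+1}$, and call these edges \emph{spokes}. The \emph{ring triangles} are
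\[
I_jA_jB_j,\quad I_jB_jC_j,\quad I_jC_jD_j,\quad I_jD_jA_{j+1},\quad A_{j+1}I_jI_{j+1}.
\]
Each spoke lies in two ring triangles. Each ring triangle has exactly two spokes. They meet in its \emph{apex}, which is listed first above.

\begin{figure}[t]
\centering
\begin{tikzpicture}[xscale=1.4]
\fill[black!8] (0,1.7)--(8,1.7)--(6,0)--(2,0)--cycle;
\draw[dashed] (-0.4,1.7)--(8.4,1.7) (-0.4,0)--(8.4,0);
\foreach \x in {0,...,4} \draw (2,0)--(\x,1.7);
\foreach \x in {4,...,8} \draw (6,0)--(\x,1.7);
\draw[very thick] (2,0)--(2,1.7) (6,0)--(6,1.7);
\foreach \x/\n/\l in {0/A_0/0,1/B_0/-3,2/C_0/t,3/D_0/-3,4/A_1/0,5/B_1/3,6/C_1/t',7/D_1/3,8/A_2/0}
 \node[above] at (\x,1.7) {\small$\n\colon\l$};
\node[below] at (2,0) {\small$I_0\colon-2$};
\node[below] at (6,0) {\small$I_1\colon2$};
\end{tikzpicture}
\caption{Two blocks of a ring and their labels. The spokes are solid. The thick spokes can serve as taps, the left one for a positive coefficient and the right one for a negative coefficient.}
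\label{fig:ring}
\end{figure}

Number the terms containing the variable by $i=0,\dots,d-1$, in the cyclic order of their edges in the embedding. Assign the $i$th term $a\varphi_t(x)$ to block $2i$ if $a>0$, and to block $2i+1$ if $a<0$. If it is assigned to block $j$, we call the spoke $I_jC_j$ its \emph{tap}. Every ring vertex $V$ gets a \emph{label} $t_V$, as listed in Table~\ref{tab:labels}.

\begin{table}[t]
\centering
\caption{The labels in block $j$.}\label{tab:labels}
\smallskip
\begin{tabular}{|l|c|c|c|c|}
\hline
 & $I_j$ & $A_j$ & $B_j,\ D_j$ & $C_j$\\ \hline
$j$ even & $-2$ & $0$ & $-3$ & $t$ of the assigned term, or $0$ if there is none\\
$j$ odd & $2$ & $0$ & $3$ & $t$ of the assigned term, or $0$ if there is none\\ \hline
\end{tabular}
\end{table}

The table shows the two properties we need.
\begin{enumerate}
\item[(L1)] In every ring triangle, the label of the apex lies strictly between the other two labels.
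\item[(L2)] If $I_jC_j$ is the tap of $a\varphi_t(x)$, then $t-t_{I_j}$ is nonzero and has the sign of $a$.
\end{enumerate}

Now replace each variable node in the embedding by its ring. The edge of each term starts at the vertex $C_j$ of its tap. Contract these edges. For each inequality, this merges three vertices $C_j$ into one \emph{constraint vertex} $O$. The vertex $O$ keeps a separate label in each of the three blocks. No two vertices $C_j$ are adjacent or have a common neighbour, so the result is a simple plane graph. The ring triangles are still faces. The only spokes at $O$ are its three taps.

Add edges until the graph is a triangulation, and realize it as a rational polytope $\Pi$. This is the scaffold. Every ring triangle is a facet of $\Pi$, and $\Pi$ does not depend on $\eta$.

Finally, we fix a vector $\bv V=\omega_V(V,1)$ for each vertex $V$ of $\Pi$. For each constraint vertex $O$, compute a rational plane that strictly separates $O$ from all other vertices. For each tap $IO$, choose $\omega_I>0$ so that $\omega_I(I,1)+(O,1)$ represents the point where this plane crosses the tap. These choices do not conflict, since an inner vertex lies on at most one tap. All other vertices have $\omega_V=1$.

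\subsection{Sliding Points and Pivots}

For a spoke $e=UV$ and $|x|\le1/4$, let $v_e(x)$ be the point represented by
\[
\frac{\bv U}{1-t_Ux}+\frac{\bv V}{1-t_Vx}.
\]
It lies in the relative interior of $e$. As $t_U\ne t_V$, the map $x\mapsto v_e(x)$ is an injective fractional linear map with rational coefficients. We call $x$ the \emph{parameter} of the point. Multiplying by $1-t_Vx$ gives a second vector for the same point:
\begin{equation}\label{eq:slide}
\bv U+\bv V+(t_U-t_V)\,\varphi_{t_U}(x)\,\bv U .
\end{equation}
Either endpoint of $e$ may play the role of $U$ here.

Consider a ring triangle with apex $U$ and spokes $e=UV$ and $f=UW$. Its \emph{pivot} is the point
\[
p=\frac{\bv U+\bv V}{|t_U-t_V|}+\frac{\bv U+\bv W}{|t_U-t_W|},
\]
which lies in the relative interior of the triangle.

\begin{lemma}\label{lem:pivot}
The pivot lies on the segment from $v_e(x)$ to $v_f(x')$ if and only if $x=x'$.
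\end{lemma}

\begin{proof}
Represent both points as in~\eqref{eq:slide}. The vectors $\bv U,\bv V,\bv W$ are linearly independent. Comparing coefficients of $\bv V$ and $\bv W$, the only combination that can equal $p$ is
\[
\frac{v_e(x)}{|t_U-t_V|}+\frac{v_f(x')}{|t_U-t_W|}
= p\pm\bigl(\varphi_{t_U}(x)-\varphi_{t_U}(x')\bigr)\bv U .
\]
The equality holds because $t_U-t_V$ and $t_U-t_W$ have opposite signs, by (L1). Since $\varphi_{t_U}$ is injective, the right side equals $p$ exactly when $x=x'$.
\end{proof}

\subsection{Constraint Points}

Let $O$ be the constraint vertex of inequality~\eqref{eq:ineq}, and let $OJ_i$ be the tap of its $i$th term. By (L2), the numbers $\lambda_i=a_i/(t_i-t_{J_i})$ are positive. The \emph{constraint point} of $O$ is
\[
p_O=\sum_{i=1}^3\lambda_i(\bv O+\bv J_i)+b\,\bv O .
\]

\begin{lemma}\label{lem:constraint}
We can compute in polynomial time a rational $\delta\in(0,1/4]$, independent of $\eta$, with the following property. Let $T$ be the convex hull of points $v_e(x_e)$, one for each spoke, with all $|x_e|\le\delta$. Let $O$ be a constraint vertex whose right-hand side satisfies $|b|\le\delta$. Then $p_O$ has positive last coordinate, and $p_O\in T$ if and only if the parameters $x_1,x_2,x_3$ on the taps of $O$ satisfy~\eqref{eq:ineq}.
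\end{lemma}

\begin{proof}
The last coordinate of $p_O$ is positive at $b=0$, and hence for small enough $b$. By~\eqref{eq:slide}, the points on the taps are represented by
\[
u_i=\bv O+\bv J_i+(t_i-t_{J_i})\,\varphi_{t_i}(x_i)\,\bv O .
\]
Therefore
\[
p_O=\sum_{i=1}^3\lambda_iu_i-\gamma\,\bv O,\qquad\text{where}\quad
\gamma=\sum_{i=1}^3a_i\varphi_{t_i}(x_i)-b .
\]
We must show that $p_O\in T$ if and only if $\gamma\ge0$.

Three edges at a vertex of a polytope in $\R^3$ are never coplanar. So $u_1,u_2,u_3,\bv O$ form a basis of $\R^4$. Let $\psi$ be the linear function with $\psi(u_i)=0$ and $\psi(\bv O)=-1$. Then $\psi(p_O)=\gamma$. For $x_1=x_2=x_3=0$, the plane $\psi=0$ is the separating plane chosen for $O$, and so $\psi(\bv V)>0$ for all vertices $V\neq O$. We take $\delta$ small enough that these inequalities persist. Every spoke other than the three taps avoids $O$, so $\psi$ is positive on it. Hence $\psi\ge0$ on $T$, and $p_O\in T$ implies $\gamma\ge0$.

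For the converse, fix a spoke $g$ that avoids $O$. As $\psi(v_g(x_g))>0$, the vectors $u_1,u_2,u_3,v_g(x_g)$ form a basis. The coordinates of $p_O$ in this basis are rational functions of $x_1,x_2,x_3,x_g,b$. At the origin they equal $(\lambda_1,\lambda_2,\lambda_3,0)$. We take $\delta$ small enough that the first three stay positive. The fourth equals $\gamma/\psi(v_g(x_g))$. So $\gamma\ge0$ implies $p_O\in T$.
\end{proof}

\section{Complete Polytopes}\label{sec:complete}

It remains to force a solution to have one vertex on each spoke. We add one more inner point per spoke and then verify the whole construction.

\subsection{The Polytopes}

\paragraph{Outer polytope.}
The \emph{guard segment} of a spoke $e$ is $s_e=\{v_e(x):|x|\le\delta\}$. Let $Q$ be the convex hull of all guard segments, and let $k$ be the number of spokes. Note that $Q\subseteq\Pi$.

\paragraph{Caps.}
For each spoke $e$, add the inequalities of the two facets of $\Pi$ that contain $e$. This gives a rational affine function $h_e$ that is nonnegative on $\Pi$ and vanishes there exactly on $e$. The other guard segments are disjoint from $e$, so we can scale $h_e$ to be at least $1$ on all of them. Let $\theta$ be the minimum of $1/2$ and all values $h_e(p)$, over all spokes $e$ and pivots $p$. No pivot lies on an edge of $\Pi$, so $\theta>0$. The \emph{cap} of $e$ is
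\[
K_e=\{y\in Q: h_e(y)<\theta\}.
\]
By definition, no pivot lies in a cap.

The caps are pairwise disjoint. To see this, write $y\in Q$ as a convex combination $\sum_g\mu_gy_g$ with $y_g\in s_g$. Then $h_e(y)\ge1-\mu_e$. So $y\in K_e$ implies $\mu_e>1/2$, which can hold for only one $e$.

\paragraph{Anchors.}
The vectors $v_e(0)$ span $\R^4$, as we saw in the proof of Lemma~\ref{lem:constraint}. For each spoke $e$, choose spokes $f_1,f_2,f_3$ such that $v_e(0),v_{f_1}(0),v_{f_2}(0),v_{f_3}(0)$ is a basis. The \emph{anchor} of $e$ is
\[
q_e=v_e(0)+\kappa\bigl(v_{f_1}(0)+v_{f_2}(0)+v_{f_3}(0)\bigr).
\]
We take a rational $\kappa>0$ small enough that $h_e(q_e)<\theta$ for all $e$ and that the anchors affinely span $\R^3$.

\paragraph{The scale.}
Only now do we fix $\eta$. The coordinates of $q_e$ in the basis $v_e(x_e),v_{f_1}(x_{f_1}),v_{f_2}(x_{f_2}),v_{f_3}(x_{f_3})$ equal $(1,\kappa,\kappa,\kappa)$ when the four parameters are zero. We take a rational $\eta\in(0,1/100]$ with $32\eta\le\delta$, small enough that these vectors remain a basis and these coordinates remain positive for all parameters in $[-32\eta,32\eta]$. This fixes the right-hand sides of $\Psi_\eta$, and with them the constraint points. All right-hand sides satisfy $|b|\le\delta$.

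\paragraph{Inner polytope.}
Let $P$ be the convex hull of all anchors, pivots and constraint points.

Each step uses only objects defined before it and takes polynomial time; see Section~\ref{sub:basic}. The facets of $Q$ can be computed in polynomial time, since the dimension is three.

\subsection{Proof of Theorem~\ref{thm:main}}

\begin{proof}
For membership in \ER, we may assume that $k$ is less than the number of points describing $P$, as otherwise $P$ is a solution. We guess $k$ points of $Q$ and, for each point describing $P$, a convex combination of them. These are polynomially many conditions of degree at most two.

For a solution of $\Psi_\eta$, give each spoke $e$ the value $x_e$ of the variable of its ring. We claim that the solutions of $(P,Q,k)$ are exactly the polytopes $\conv\{v_e(x_e)\}$ obtained in this way.

First, take a solution of $\Psi_\eta$ and let $T=\conv\{v_e(x_e)\}$. By Lemma~\ref{lem:planar}, we have $|x_e|\le32\eta\le\delta$. So $T\subseteq Q$, and $T$ has $k$ vertices. It contains the anchors by the choice of $\eta$, the pivots by Lemma~\ref{lem:pivot}, and the constraint points by Lemma~\ref{lem:constraint}. Thus $P\subseteq T$.

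Now let $T$ be any polytope with at most $k$ vertices and $P\subseteq T\subseteq Q$. Since $q_e\in T$ and $h_e$ is affine, $T$ has a vertex $y_e$ with $h_e(y_e)\le h_e(q_e)<\theta$. That is, $y_e\in K_e$. The $k$ caps are disjoint, so the points $y_e$ are distinct and are all the vertices of $T$.

Consider a ring triangle $F$ with spokes $e,f$ and pivot $p$. As $F$ is a facet of $\Pi$, we have $Q\cap F=\conv(s_e\cup s_f)$. For every other spoke $g$, the function $h_g$ is at least $1$ on this set, so $y_g\notin F$. The pivot belongs to $T\cap F$, which is a face of $T$. Hence $p$ is a convex combination of those points among $y_e,y_f$ that lie in $F$. But $p$ lies in no cap, so it equals neither of them. It follows that both $y_e$ and $y_f$ lie in $F$, and that $p$ lies on the segment between them.

Each spoke $e$ is the intersection of its two ring triangles. Therefore $y_e\in Q\cap e=s_e$, which means that $y_e=v_e(x_e)$ with $|x_e|\le\delta$. By Lemma~\ref{lem:pivot}, consecutive spokes of a ring have the same parameter. So each ring gives one value to its variable. By Lemma~\ref{lem:constraint}, these values satisfy every inequality of $\Psi_\eta$. This proves the claim.

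If $P\not\subseteq Q$, the claim shows that $\Phi$ has no solution, and we output a fixed instance without solutions. Otherwise we output $(P,Q,k)$. Each map $x\mapsto v_e(x)$ and its inverse are fractional linear over $\Q$. Together with Lemma~\ref{lem:planar}, this shows that the solution sets of $\Phi$ and of the output are rationally equivalent. Both statements of the theorem now follow from the facts in Section~\ref{sub:etr}.
\end{proof}

\section{Irrational Tetrahedron}\label{sec:tetra}

Our second instance is a single ring of four triangles on a tetrahedron. This time the pivots leave only two positions for the ring, and both are irrational.

\subsection{The Instance}

Index rows and columns by $\Z_4$, and let
\[
N=\begin{pmatrix}0&1&3&1\\1&0&1&3\\3&1&0&1\\1&3&1&0\end{pmatrix},\qquad
z=\begin{pmatrix}-1\\1\\0\\3\end{pmatrix},\qquad\text{so that}\qquad
M=\begin{pmatrix}N&Nz\\z^TN&z^TNz\end{pmatrix}.
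\]
The eigenvalues of $N$ are $5,-3,1,-3$. Thus $N$ and $M$ have rank four.

We work in the three-dimensional space $\{y\in\R^4:\sum_iy_i=1\}$. The outer polytope is given by $y\ge0$ and $z^Ty\ge0$. The inner polytope is spanned by the four columns of $N$ and by $Nz$, each scaled to have sum one. The columns of $N$ are the pivots, one in each facet of the simplex $y\ge0$.

Up to scaling, the vertices of a nested tetrahedron are the columns of a $4\times4$ matrix $W$ such that, for some $H$,
\begin{equation}\label{eq:fact}
N=WH,\qquad W\ge0,\qquad H\ge0,\qquad z^TW\ge0,\qquad Hz\ge0 .
\end{equation}
The same conditions describe the nonnegative factorizations of $M$ of inner dimension four. Indeed, such a factorization restricts to $N=WH$ with $W$ and $H$ invertible. Its remaining row and column must then be $z^TW$ and $Hz$.

\subsection{Proof of Theorem~\ref{thm:small}}

\begin{proof}
Let $r=(3+\sqrt5)/2$ and $s=1/r=3-r$. Using $rs=1$ and $r+s=3$, one checks that
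\begin{equation}\label{eq:explicit}
M=\begin{pmatrix}1&s&0&0\\0&1&s&0\\0&0&1&s\\s&0&0&1\\3s-1&1-s&s&3\end{pmatrix}
\begin{pmatrix}0&1&r&0&1\\0&0&1&r&3r\\r&0&0&1&s\\1&r&0&0&r-1\end{pmatrix}.
\end{equation}
Both factors are nonnegative, since $1/3<s<1$. So the real nonnegative rank of $M$ is four. We show that this is the only solution of~\eqref{eq:fact}, up to permuting and scaling the columns of $W$ and the rows of $H$.

Let $S_i$ be the support of row $i$ of $W$, and let $S'_j$ be the support of column $j$ of $H$. The zero diagonal of $N$ gives $S_i\cap S_i'=\emptyset$. For $i\ne j$ we have $N_{ij}>0$, so $S_i$ meets $S'_j$, and hence $S_i\not\subseteq S_j$.

\emph{No three of the sets $S_i$ are the three pairs in a three-element set.} Suppose otherwise. By the cyclic symmetry of $N$, we may assume that $S_1,S_2,S_3$ are the pairs in a set $L$. Restrict $N$ and $W$ to rows $1,2,3$, where only the columns of $W$ in $L$ are nonzero. For $j\in\{1,2,3\}$, the set $S'_j$ can meet $L$ only in the single element of $L\setminus S_j$. So the three nonzero columns of $W$ are positive multiples of columns $1,2,3$ of $N$. These are $(0,1,3)$, $(1,0,1)$ and $(3,1,0)$. Column $0$ of $N$, which is $(1,3,1)$, must be a nonnegative combination of them. But $y_1-y_2+y_3$ equals $2$ on each of the three and $-1$ on $(1,3,1)$, a contradiction.

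\emph{The sets $S_i$ form a four-cycle.} Suppose that some $S_i$ has one element. The other three sets avoid this element and are pairwise incomparable. So they are the three singletons or the three pairs in a three-element set. We have just excluded pairs. Thus $W$ is a scaled permutation matrix, and $z^TW$ has a negative entry. This contradicts~\eqref{eq:fact}. Hence $|S_i|\ge2$ for all $i$. As $N$ is symmetric, transposing gives $|S'_i|\ge2$ as well. So $S_i$ and $S'_i$ are complementary pairs. Four distinct pairs on four elements that contain no triangle form a four-cycle.

\emph{The cycle determines the factorization.} Reorder the rows and columns of $N$ by the same permutation, and number the columns of $W$, so that $S_i=\{i,i+1\}$. Call the entries of the reordered matrix $n_{ij}$. Row $i$ of $H$ now has support $\{i+1,i+2\}$. Put $r_i=H_{i,i+2}/H_{i,i+1}>0$. Then $n_{i,i+1}=W_{ii}H_{i,i+1}$ and $n_{i,i+3}=W_{i,i+1}H_{i+1,i+3}$, and therefore
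\begin{equation}\label{eq:cycle}
n_{i,i+2}=n_{i,i+1}\,r_i+\frac{n_{i,i+3}}{r_{i+1}} .
\end{equation}
The entries $3$ of $N$ form a perfect matching on the indices. So the entries $n_{i,i+2}$ are either all $1$ or all $3$. In the first case, \eqref{eq:cycle} gives $r_i<1$ and $r_{i+1}>1$ for every $i$, which is impossible. In the second case, the original order $0,1,2,3$ already runs along the cycle, and no reordering is needed. Equation~\eqref{eq:cycle} becomes
\[
r_i=3-1/r_{i+1}.
\]
The map $x\mapsto3-1/x$ is increasing for $x>0$, so this periodic sequence is constant. Its value is a root of $x^2-3x+1$, that is, $r$ or $s$. The last entry of $Hz$ is a positive multiple of $r_3-1$, which rules out $s$. After scaling to $H_{i,i+1}=1$, we obtain~\eqref{eq:explicit}.

The ratio $r$ of two entries in a row of $H$ is irrational and is unchanged by scaling. So $M$ has no rational nonnegative factorization of inner dimension four. The trivial factorization shows that its rational nonnegative rank is five. The unique nested tetrahedron has as its vertices the cyclic shifts of $(s,1,0,0)/(1+s)$, all of which are irrational.
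\end{proof}

\section{Challenges}\label{sec:challenges}

This section explains some design choices. The proofs do not depend on it.

\paragraph{Equations instead of inequalities.}
It is tempting to put a sliding vertex on every edge of the scaffold. A solution then meets each facet in a polygon, and a pivot only imposes an inequality. In our construction a ring triangle carries just two vertices. The solution meets it in a segment, and the pivot imposes an equation. The price is that the pivot is the only inner point we can place in that facet. This is why we locate the vertices with anchors first and only then push them onto the spokes.

\paragraph{Closing a ring.}
Following the projections once around a ring gives a fractional linear map. Unless it is the identity, it has at most two fixed points. In Section~\ref{sec:tetra}, as in the gallery of Meijer and Miltzow~\cite{MM}, this is the source of the square root. To store a variable we need the identity, on a scaffold whose coordinates we do not control. The labels achieve this. They parametrize all spokes in advance, and (L1) guarantees that the required pivots lie inside their triangles.

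\paragraph{Order of the constants.}
The permitted range of the variables depends on the scaffold, and the scaffold depends on the system. We avoid a circular definition by letting $\eta$ occur only in right-hand sides. For this reason squares are compared only with other squares in Lemma~\ref{lem:planar}.

\section{Conclusion}

Nested polytopes reach their full algebraic complexity in dimension three, and irrational coordinates appear with the first full-dimensional solution, a tetrahedron. Our reduction uses coordinates of polynomial bit length, and the polytopes may have exponentially small features. We do not know whether \ER-hardness persists when all coordinates are integers of polynomial size.

\end{document}
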